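\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
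\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\mathbin{\bar\otimes}}

\title[Chiral phases that are circuits after thermal stabilization]{Two-dimensional chiral phases\\ that are circuits after thermal stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every two-dimensional bosonic quantum cellular automaton, with sites of finite or infinite dimension, becomes a finite-depth circuit once a hyperfinite type $\mathrm{III}_1$ factor is added at each site. Hence every strictly local invertible state in two dimensions, including the $E_8$ state, is prepared from a product state by a finite-depth circuit that returns these ancillas unchanged. With pure ancillas this is known to be impossible. Finitely many uncorrelated thermal qubits per site suffice to reach any prescribed local accuracy, with depth and range independent of the accuracy. The main step is an absorption theorem for invertible quasi-local algebras on the line, proved by truncating a cyclic permutation of three copies of the algebra.
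\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A state of a quantum lattice system is invertible if, after stacking with a second state, it can be prepared from a product state by a finite-depth circuit. Invertible states are classified modulo circuits and decoupled ancillas, and the answer depends on which ancillas are allowed. The basic bosonic example is Kitaev's $E_8$ state \cite{Kitaev}, of chiral central charge $8$. Sopenko \cite{Sopenko-index,Sopenko-RP} constructed indices of two-dimensional invertible states by permuting copies of the state. Jones, Sopenko and Thorngren \cite{JST} allowed infinite-dimensional Hilbert spaces at the sites. They showed that invertible phases are then the same as classes of quantum cellular automata (QCA). This enlargement trivializes the one-dimensional shift, but they proved that the $E_8$ phase survives it.

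In all of these results the ancillas are pure. If the ancillas may be discarded at the end, every invertible state is trivial, since one prepares it together with its inverse and throws the inverse away. Between these cases lies the following question. \emph{Does a chiral phase remain nontrivial when uncorrelated ancillas at positive temperature are available, but nothing may be discarded?} Algebraically, this asks whether the anomaly of the chiral edge obstructs a local tensor factorization into arbitrary factors, or only into type I factors.

We answer this question in two dimensions: no phase survives. Write $\Mat(\Z^d)$ for the lattice algebra with $B(\ell^2)$ at every site. Write $\cR(\Z^d)$ for the lattice algebra with the hyperfinite type $\mathrm{III}_1$ factor $R_\infty$ at every site. The factor $R_\infty$ is the algebra of infinitely many independent thermal qubits with two incommensurate level spacings. The gates of a circuit are automorphisms of the algebras of bounded regions, and invertible states are understood in the strictly local sense of \cite{JST} (Sections~\ref{sec:prelim} and~\ref{sec:invertible}).

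\begin{thmA}[Theorem~\ref{thm:main}]
For every QCA $\alpha$ of $\Mat(\Z^2)$, the QCA $\alpha\otimes\id$ of $\Mat(\Z^2)\otimes\cR(\Z^2)$ is a finite-depth circuit. Consequently, for every invertible state $\psi$ on $\Z^2$ there are pure product states $\omega,\omega'$ and a finite-depth circuit $C$ such that
\[
\psi\otimes\omega'\otimes\sigma=(\omega\otimes\sigma)\circ C
\]
for every locally normal state $\sigma$ of $\cR(\Z^2)$.
\end{thmA}

Up to any prescribed local error, the gates can be taken to be unitaries that use finitely many thermal qubits per site. The depth and range do not grow as the error shrinks (Corollary~\ref{cor:qubits}). The proof of Theorem~A has three parts.

\subsubsection*{Reduction to the line}
By \cite{JST}, which extends Haah's theory \cite{Haah}, a two-dimensional QCA is stably a circuit composed with the generalized shift of an \emph{invertible algebra} $\cB$ on $\Z$. It therefore suffices to prove that $\cB\otimes\cR(\Z)$ is locally isomorphic to $\cR(\Z)$ (Theorem~\ref{thm:absorption}). This statement applies, for example, to the discretized $E_8$ conformal net.

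\subsubsection*{A truncated permutation}
Yang's \emph{Brauer swap} \cite{Yang} exchanges two copies of $\cB$ and fixes their commutants. Its commutator with an on-site swap on a half-line is a QCA $t$. Far to the left $t$ is the identity, and far to the right it permutes three copies of $\cB$ cyclically. We construct a mixed state in which $t$ is invisible at infinity, so that $t$ extends to the von Neumann algebra of the whole line (Proposition~\ref{prop:extension}).

\subsubsection*{Absorption}
We regard the von Neumann algebra of two whole lines as a single ancilla, and place one such ancilla at every $L$-th site. At each of these sites, $t$ cuts the physical copy of $\cB$ and joins its two loose ends to the two tails of the ancilla. The physical line falls apart into segments, each with a tail on both sides. Every such piece is again a whole line, and the pieces are tensor independent.

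\subsubsection*{Comments}
(1) Ancillas of type I do not suffice in Theorem~A, by the nontriviality of the $E_8$ class \cite[Theorem~C and Corollary~D]{JST}.

(2) Permutations of copies are used in \cite{Sopenko-index,JST,Yang} to prove that a phase or a QCA is nontrivial. Here the same operators produce a trivialization. Conjugating an on-site swap by a QCA is the device of \cite{ANW}, and our infinite rearrangement is a relative of the swindles in \cite{FHH,JST}. The reconnection of two lines is analogous to Haag duality for two intervals in holomorphic conformal nets \cite{KLM}, although we use no conformal field theory.

(3) Type $\mathrm{III}_1$ factors are the universal embezzlers of bipartite entanglement \cite{vDH,LSWW}. Theorem~A may be read as saying that a lattice of them also embezzles chirality.

(4) We do not prove the analogue of Theorem~A for all QCA in dimension three or more. There we treat only QCA with finite-dimensional sites, for which a short swindle suffices (Proposition~\ref{prop:finite}). We also do not treat fermionic systems, or states that are invertible only by evolutions with tails.

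\subsubsection*{Organization}
Section~\ref{sec:prelim} sets up lattices of factors and circuits. Section~\ref{sec:invertible} recalls invertible algebras and the results we take from \cite{JST}. Section~\ref{sec:truncation} constructs the truncated permutation, and Section~\ref{sec:absorption} proves the absorption theorem. Section~\ref{sec:proof} proves Theorem~A and its version with finitely many qubits. Section~\ref{sec:discussion} discusses the physical meaning and higher dimensions.

\subsubsection*{Notation}
All von Neumann algebras have separable predual, and $\bt$ is the spatial tensor product. We give $\Z^d$ the $\ell^\infty$-metric and write $X^{+r}$ for the $r$-neighbourhood of $X$. Automorphisms act on states by composition on the right.

\section{Lattices of factors, QCA, and circuits}\label{sec:prelim}

\subsection{Local algebras}
A \emph{local algebra} on $\Z^d$ is a $*$-algebra $\cA$ which is the union of von Neumann algebras $\cA(X)$, indexed by finite boxes $X$, with unital normal inclusions $\cA(X)\subseteq\cA(Y)$ for $X\subseteq Y$. Tensor products are defined by $(\cA\otimes\cA')(X)=\cA(X)\bt\cA'(X)$. A state is \emph{locally normal} if it is normal on every $\cA(X)$.

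A $*$-homomorphism $\cA\to\cA'$ has \emph{spread} at most $r$ if it maps every $\cA(X)$ normally into $\cA'(X^{+r})$. A \emph{local isomorphism} is a $*$-isomorphism which, together with its inverse, has finite spread.

A \emph{lattice algebra} $\cM$ is given by a factor $\cM(x)$ at each site, possibly $\C$. For a finite set $X$, the algebra $\cM(X)$ is the spatial tensor product of the $\cM(x)$ with $x\in X$. For infinite $X$ it is the union of the algebras of the finite subsets of $X$. A \emph{QCA} is a local automorphism of a lattice algebra.

We use two standard consequences of the commutation theorem for tensor products \cite[Ch.~IV]{Takesaki}. Here $M$ and $N$ are von Neumann algebras.
\begin{enumerate}[label=(T\arabic*)]
\item If $M$ is a factor, an element of $M\bt N$ that commutes with $M\otimes1$ lies in $1\otimes N$.
\item If $y\in M\bt N$ and every slice $(\id\otimes f)(y)$ with $f\in N_*$ is a scalar, then $y\in1\otimes N$.
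\end{enumerate}
By (T1), an element of a lattice algebra that commutes with $\cM(x)$ for all $x\notin X$ lies in $\cM(X)$.

\subsection{Circuits}
A \emph{layer} of block size $\ell$ is an automorphism $\prod_B\gamma_B$. Here $B$ runs over a partition of $\Z^d$ into sets of diameter at most $\ell$, and the \emph{gate} $\gamma_B$ is an automorphism of $\cM(B)$ extended by the identity. A \emph{circuit} is a finite composition of layers. For type I sites every gate is inner, so this is the usual notion.

\begin{lemma}\label{lem:commuting}
Let $(\gamma_z)_{z\in\Z^d}$ be commuting QCA of a lattice algebra $\cM$. Suppose there is an $s$ such that $\gamma_z$ fixes $\cM(x)$ pointwise whenever $|x-z|>s$. Then $\prod_z\gamma_z$ is a circuit.
\end{lemma}
\begin{proof}
Put $X_z=\{z\}^{+s}$. The automorphisms $\gamma_z^{\pm1}$ preserve the commutant of the sites outside $X_z$, which is $\cM(X_z)$. So $\gamma_z$ is a gate on $X_z$. The gates whose $z$ lies in a fixed class modulo $(2s+1)\Z^d$ have disjoint supports and form a layer. There are finitely many classes.
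\end{proof}

\subsection{The factor $R_\infty$}
Fix $\lambda,\mu\in(0,1)$ with $\log\lambda/\log\mu$ irrational. Take an infinite sequence of qubits whose density matrices are alternately $\operatorname{diag}(1,\lambda)/(1+\lambda)$ and $\operatorname{diag}(1,\mu)/(1+\mu)$. Their infinite tensor product is the Araki--Woods factor $R_\infty$ \cite{AW}. We call its defining product state \emph{thermal}. We need the following known facts.

\begin{theorem}\label{thm:factors}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A von Neumann algebra generated by an increasing sequence of type \textup{I} factors is injective, and spatial tensor products of injective algebras are injective \textup{\cite{Connes}}.
\item If $N$ is an injective factor, then $N\bt R_\infty\cong R_\infty$. Indeed, it is an injective factor of type $\mathrm{III}_1$, and such a factor is unique \textup{\cite{Haagerup}}.
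\item Every automorphism $\gamma$ of $R_\infty$ is approximately inner \textup{\cite{KST}}. That is, there are unitaries $u_i$ with $\|f\circ\Ad u_i-f\circ\gamma\|\to0$ for every normal functional $f$.
\end{enumerate}
\end{theorem}

By (b), if the sites of a lattice algebra $\cM$ are injective, there is an on-site isomorphism
\begin{equation}\label{eq:onsite}
\cM\otimes\cR(\Z^d)\cong\cR(\Z^d).
\end{equation}

\section{Invertible algebras and generalized shifts}\label{sec:invertible}

\subsection{Invertible algebras}
Put $\cK=\Mat(\Z)$.

\begin{definition}[\cite{JST}]
A local algebra $\cB$ on $\Z$ is \emph{invertible} if there are a local algebra $\cC$ and a local isomorphism $\cB\otimes\cC\cong\cK$.
\end{definition}

We fix such an isomorphism and use it to view $\cB$ and $\cC$ as commuting subalgebras of $\cK$. There is then an integer $r\ge1$ such that, for every finite interval $I$,
\begin{equation}\label{eq:spread}
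\cB(I)\bt\cC(I)\subseteq\cK(I^{+r}),\qquad\cK(I)\subseteq\cB(I^{+r})\bt\cC(I^{+r}).
\end{equation}

\begin{lemma}\label{lem:commutant}
Let $N$ be a von Neumann algebra and $y\in\cK(I)\bt N$. If $y$ commutes with $\cB$, then $y\in\cC(I^{+r})\bt N$. The same holds with $\cB$ and $\cC$ exchanged.
\end{lemma}
\begin{proof}
By \eqref{eq:spread}, $y\in\cB(I^{+r})\bt\big(\cC(I^{+r})\bt N\big)$. A slice of $y$ into the first tensor factor commutes with $\cB$, because $y$ does. It also commutes with $\cC$, because it lies in $\cB$. By \eqref{eq:spread} it is central in $\cK$, hence a scalar. Now apply (T2).
\end{proof}

\subsection{Generalized shifts}
For a local algebra $\cA$ on $\Z$, let $\widehat\cA$ be the local algebra on $\Z^2$ that has one copy $\cA^{(j)}$ on each row $j\in\Z$. Thus $\widehat\cK=\Mat(\Z^2)=\widehat\cB\otimes\widehat\cC$.

\begin{construction}[\cite{Haah,JST}]
The \emph{generalized shift} $S_\cB$ is the QCA of $\Mat(\Z^2)$ that carries $\cB^{(j)}$ identically to $\cB^{(j+1)}$ and fixes every $\cC^{(j)}$ pointwise. We use the same notation for the shift of any other tensor factor of a row.
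\end{construction}

A pure locally normal state $\psi$ of $\Mat(\Z^2)$ is \emph{invertible} if $\psi\otimes\psi'=\omega\circ C$ for some state $\psi'$, some pure product state $\omega$ and some circuit $C$. The next theorem is the bosonic two-dimensional case of \cite[Theorem~A]{JST}. It is the only result on the classification of QCA that the proof uses.

\begin{theorem}[Jones--Sopenko--Thorngren]\label{thm:JST}
Identify tensor powers of $\Mat(\Z^2)$ by on-site isomorphisms.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every QCA $\alpha$ of $\Mat(\Z^2)$ there is an invertible algebra $\cB$ on $\Z$ such that $\alpha\otimes\id$ and $S_\cB\otimes\id$ differ by a circuit. The identities act on additional copies of $\Mat(\Z^2)$.
\item For every invertible state $\psi$ there are pure product states $\omega,\omega'$ and a QCA $\alpha$ with $\psi\otimes\omega'=\omega\circ\alpha$.
\end{enumerate}
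\end{theorem}

\section{The truncated permutation}\label{sec:truncation}

In this section and the next, $\cB$, $\cC$ and $r$ are as in \eqref{eq:spread}, and $\rho:=6r$.

\subsection{A commutator}
The \emph{Brauer swap} \cite{Yang} is the automorphism $\tau$ of $\cK\otimes\cK$ that exchanges the two copies of $\cB$ and fixes both copies of $\cC$. By \eqref{eq:spread} it is an involutive QCA of spread at most $2r$.

Take three copies $\cK_i=\cB_i\otimes\cC_i$, $i=0,1,2$, and put $\cA:=\cK_1\otimes\cK_2$. Let $\tau_{02}$ be the Brauer swap of copies $0$ and $2$. Let $s$ be the on-site swap of $\cK_1$ and $\cK_2$, and let $s_v$ be this swap performed only at the sites $x\ge v$. Define
\[
c:=s\,\tau_{02}\,s\,\tau_{02},\qquad t_v:=s_v\,\tau_{02}\,s_v\,\tau_{02}.
\]
Both are QCA of $\cK_0\otimes\cA$ of spread at most $4r$. Following each factor through the four maps shows that $c$ fixes $\cC_0,\cC_1,\cC_2$ and permutes the copies of $\cB$ cyclically:
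\[
\cB_0\to\cB_2\to\cB_1\to\cB_0.
\]

\begin{lemma}\label{lem:truncation}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t_v$ fixes $\cC_0$ pointwise. It is the identity on operators supported in $\{x<v-4r\}$, and it equals $c$ on operators supported in $\{x\ge v+4r\}$.
\item An operator that commutes with $t_v(\cA)$ and with $\cC_0$ commutes with $\cK_0(x)$ for every $x\ge v+\rho$. This remains true in the presence of further tensor factors.
\item $t_v(\cA)\subseteq\cK_0([v-\rho,\infty))\otimes\cA$ and $t_v(\cB_0)\subseteq\cK_0((-\infty,v+\rho])\otimes\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both $\tau_{02}$ and $s_v$ fix $\cC_0$. An operator supported in $\{x<v-4r\}$ stays in $\{x<v\}$ throughout the four steps. So $s_v$ acts on it trivially both times, and $\tau_{02}^2=\id$. An operator supported in $\{x\ge v+4r\}$ stays in $\{x\ge v\}$, where $s_v$ acts as $s$.

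(ii) Let $x\ge v+\rho$ and $I=[x-r,x+r]$. By \eqref{eq:spread}, $\cB_1(I)$ is supported at sites $\ge v+4r$. Hence
\[
\cB_0(I)=c(\cB_1(I))=t_v(\cB_1(I))\subseteq t_v(\cA).
\]
The claim follows because $\cK_0(x)\subseteq\cB_0(I)\bt\cC_0(I)$.

(iii) For $x<v-\rho$, the algebra $t_v(\cA)$ commutes with $t_v(\cK_0(x))=\cK_0(x)$. The algebra $t_v(\cB_0)$ commutes with $t_v(\cA)$ and with $t_v(\cC_0)=\cC_0$, so (ii) applies to it. Both inclusions now follow from (T1).
\end{proof}

\subsection{A state that separates $\cB$ from $\cC$}
Fix a pure, locally normal product state $\omega_0$ of $\cK$, and put
\[
\varphi(a):=(\omega_0\otimes\omega_0)\big(\tau(a\otimes1)\big),\qquad a\in\cK .
\]
This is a locally normal state, and it satisfies
\begin{align}
\varphi(bb')&=\omega_0(b)\,\omega_0(b')&&\text{for }b\in\cB,\ b'\in\cC,\label{eq:product}\\
\varphi(aa')&=\varphi(a)\,\varphi(a')&&\text{if the supports of $a,a'$ are more than $4r$ apart.}\label{eq:range}
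\end{align}
The first identity is the definition of $\tau$. The second holds because $\tau$ has spread at most $2r$ and $\omega_0\otimes\omega_0$ is a product state. Write $\pi_\nu$ for the GNS representation of a state $\nu$, and put
\[
P:=\pi_\varphi(\cK)'',\qquad J:=P\bt P .
\]
The representation $\pi_\varphi$ is normal and faithful on each $\cK(I)$. We therefore regard $\cK$ as a weakly dense subalgebra of $P$, and $\cA$ as a weakly dense subalgebra of $J$.

The following lemma is standard for spin chains. We include the proof because our sites have infinite dimension.

\begin{lemma}\label{lem:quasi}
Let $\cN$ be a lattice algebra on $\Z$ with type \textup{I} sites, and let $I$ be a finite interval.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A locally normal state of $\cN$ that satisfies \eqref{eq:range} is a factor state.
\item Two locally normal factor states that agree on $\cN(\Z\setminus I)$ have quasi-equivalent GNS representations.
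\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be locally normal. Since $\cN(I)$ is a type I factor and is represented normally, $\pi_\nu\cong\id\otimes\kappa$ for a representation $\kappa$ of $\cN(\Z\setminus I)$. Thus
\begin{equation}\label{eq:split}
\pi_\nu(\cN)''=\cN(I)\bt\kappa\big(\cN(\Z\setminus I)\big)''.
\end{equation}

(i) Let $z$ be central in $\pi_\nu(\cN)''$, and let $\Omega$ be the cyclic vector. Given $a,b\in\cN$, choose $I$ to contain the $4r$-neighbourhood of their supports. By \eqref{eq:split} and (T1), $z$ is a weak limit of elements of $\pi_\nu(\cN(\Z\setminus I))$. Then \eqref{eq:range} gives
\[
\langle\pi_\nu(a)\Omega,\,z\,\pi_\nu(b)\Omega\rangle=\nu(a^*b)\,\langle\Omega,z\Omega\rangle .
\]
Hence $z$ is a scalar.

(ii) If $\nu$ is a factor state, then $\kappa$ is a factor representation by \eqref{eq:split}. Let $\nu^c$ be the restriction of $\nu$ to $\cN(\Z\setminus I)$. Its GNS representation is contained in a multiple of $\kappa$, so it is quasi-equivalent to $\kappa$. Therefore $\pi_\nu$ is quasi-equivalent to $\id\otimes\pi_{\nu^c}$, which depends only on $\nu^c$.
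\end{proof}

\begin{proposition}\label{prop:extension}
$P$ and $J$ are injective factors. For every $v$, the QCA $t_v$ extends to a normal automorphism of $P\bt J$.
\end{proposition}
\begin{proof}
The algebra $P$ is a factor by Lemma~\ref{lem:quasi}(i). It is generated by the type I factors $\cK([-n,n])$, so it is injective by Theorem~\ref{thm:factors}(a). Hence $J$ is an injective factor too.

Let $\Phi=\varphi^{\otimes3}$, so that $\pi_\Phi(\cK_0\otimes\cA)''=P\bt J$. By \eqref{eq:product} and local normality, $\Phi$ is invariant under $\tau_{02}$. It is also invariant under $s$, and therefore under $c$.

Let $a$ be supported in $\{x<v-4r\}$ and $a'$ in $\{x\ge v+8r\}$. Then $c(a')$ is supported in $\{x\ge v+4r\}$. Lemma~\ref{lem:truncation}(i) and \eqref{eq:range} give
\[
\Phi\big(t_v(aa')\big)=\Phi\big(a\,c(a')\big)=\Phi(a)\,\Phi(c(a'))=\Phi(a)\,\Phi(a')=\Phi(aa').
\]
By linearity and local normality, $\Phi\circ t_v$ and $\Phi$ agree outside a finite interval. Both are locally normal factor states. By Lemma~\ref{lem:quasi}(ii), $\pi_\Phi\circ t_v$ is quasi-equivalent to $\pi_\Phi$, which is the assertion.
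\end{proof}

\section{The absorption theorem}\label{sec:absorption}

Put $L:=3\rho$. Let $\cJ$ be the lattice algebra on $\Z$ with a copy $J_k$ of $J$ at the site $kL$ for each $k\in\Z$, and with $\C$ at all other sites. Let $\cA_k\subseteq J_k$ be the corresponding copy of $\cA$. In $\cJ$, all of $\cA_k$ sits at the single site $kL$; its own line coordinate has become an internal label.

We write $\cK_0=\cB_0\otimes\cC_0$ for the physical line. Let $\theta_k$ be the automorphism $t_{kL}$ of $\cK_0\otimes\cA_k$, extended by the identity on the other $\cA_j$. For $m\le n$ define
\[
T_{m,n}:=\theta_{n+1}\circ\theta_n\circ\dots\circ\theta_m ,
\]
an automorphism of $\cK_0\otimes\cA_m\otimes\dots\otimes\cA_{n+1}$. By Proposition~\ref{prop:extension} it extends to a normal automorphism of $P\bt J_m\bt\cdots\bt J_{n+1}$, which we denote by the same symbol. Finally put
\[
W_k:=[kL-\rho,\ (k+1)L+\rho].
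\]

\begin{lemma}\label{lem:window}
Let $T=T_{m,n}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ fixes $\cC_0$ pointwise.
\item For $m\le k\le n$, the restriction of $T$ to $\cA_k$ equals that of $\theta_{k+1}\theta_k$, and
\[
T(\cA_k)\subseteq\cK_0(W_k)\otimes\cA_k\otimes\cA_{k+1}.
\]
\item $T(\cB_0)\subseteq\cK_0((-\infty,mL+\rho])\otimes\cA_m$.
\item $T(\cA_{n+1})\subseteq\cK_0([(n+1)L-\rho,\infty))\otimes\cA_{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:truncation}(i).

(ii) Let $a\in\cA_k$. The $\theta_j$ with $j<k$ fix $a$. Put $y=\theta_{k+1}\theta_k(a)$, an element of $\cK_0\otimes\cA_k\otimes\cA_{k+1}$.

For $x<kL-\rho$, both $\theta_k$ and $\theta_{k+1}$ fix $\cK_0(x)$, so $y$ commutes with $\cK_0(x)$. Moreover $y$ commutes with $\cC_0$, and with
\[
\theta_{k+1}\theta_k(\cA_{k+1})=\theta_{k+1}(\cA_{k+1}).
\]
By Lemma~\ref{lem:truncation}(ii), it commutes with $\cK_0(x)$ for $x\ge(k+1)L+\rho$. Hence $y\in\cK_0(W_k)\otimes\cA_k\otimes\cA_{k+1}$ by (T1).

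For $j\ge k+2$ we have $(k+1)L+\rho<jL-\rho$, so $\theta_j$ fixes this algebra pointwise. Thus $T(a)=y$.

(iii) By Lemma~\ref{lem:truncation}(iii), $\theta_m(\cB_0)$ lies in the stated algebra. All later $\theta_j$ fix that algebra pointwise.

(iv) All $\theta_j$ with $j\le n$ fix $\cA_{n+1}$. Apply Lemma~\ref{lem:truncation}(iii) to $\theta_{n+1}$.
\end{proof}

Parts (iii) and (iv) say that the only two factors not localized by $T$ are sent to the two ends of the window. They disappear when the window grows to the whole line.

\begin{proposition}\label{prop:hotel}
There is a local isomorphism $\Theta\colon\cC\otimes\cJ\to\cK\otimes\cJ$ which is the identity on $\cC$. It restricts to a local isomorphism of $\cJ$ onto $\cB\otimes\cJ$.
\end{proposition}
\begin{proof}
\emph{Definition of $\Theta$.} On $\cC(I)\bt J_m\bt\cdots\bt J_n$, let $\Theta$ be the restriction of $T_{m,n}$. By Lemma~\ref{lem:window}(i),(ii) and normality, this does not change when the window is enlarged. For the same reason,
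\[
\Theta(J_k)\subseteq\cK(W_k)\bt J_k\bt J_{k+1}.
\]
Thus $\Theta$ is an injective $*$-homomorphism into $\cK\otimes\cJ$. It has finite spread and fixes $\cC$.

\emph{The inverse.} Let $b$ be an element of $\cK_0(z)$, or an element of $\cA_k$, in which case we put $z=kL$. Choose $m,n$ with $mL\le z-5L$ and $nL\ge z+5L$. Let $T=T_{m,n}$ and $y=T^{-1}(b)$. By Lemma~\ref{lem:window}, $b$ commutes with
\begin{itemize}
\item $T(\cB_0)$;
\item $T(\cA_j)$, for every $m\le j\le n+1$ with $|jL-z|>2L$;
\item $T(\cC_0(I))=\cC_0(I)$, for every interval $I$ at distance more than $r$ from $z$.
\end{itemize}
So $y$ commutes with $\cB_0$, with these $\cA_j$, and with these $\cC_0(I)$. By \eqref{eq:spread} it then commutes with $\cK_0(x)$ whenever $|x-z|>2r$. Let $N_z$ be the spatial tensor product of the $J_j$ with $|jL-z|\le2L$. By (T1), $y\in\cK([z-2r,z+2r])\bt N_z$. Since $y$ commutes with $\cB_0$, Lemma~\ref{lem:commutant} gives
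\[
y\in\cC([z-3r,z+3r])\bt N_z .
\]
In particular $\Theta(y)=b$.

Now let $X$ be a finite interval, and choose one window that works for all $z\in X$. The elements $b$ above generate $(\cK\otimes\cJ)(X)$ as a von Neumann algebra. Hence the normal map $T^{-1}$ sends this algebra into $(\cC\otimes\cJ)(X^{+2L})$, where it inverts $\Theta$. So $\Theta$ is a local isomorphism.

\emph{The restriction.} The algebra $\Theta(\cJ)$ commutes with $\Theta(\cC)=\cC$. By Lemma~\ref{lem:commutant} it lies in $\cB\otimes\cJ$, with bounded spread. Conversely, let $y\in\cC\otimes\cJ$ and suppose that $\Theta(y)\in\cB\otimes\cJ$. Then $y$ commutes with $\cC$. As an element of $\cC\otimes\cJ\subseteq\cK\otimes\cJ$ it also commutes with $\cB$. So it commutes with $\cK$, and $y\in\cJ$ by (T1).
\end{proof}

\begin{theorem}[Absorption]\label{thm:absorption}
For every invertible algebra $\cB$ on $\Z$ there is a local isomorphism
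\[
\cB\otimes\cR(\Z)\cong\cR(\Z).
\]
\end{theorem}
\begin{proof}
The sites of $\cJ$ are injective by Proposition~\ref{prop:extension}. Using \eqref{eq:onsite} and Proposition~\ref{prop:hotel},
\[
\cB\otimes\cR(\Z)\cong\cB\otimes\cJ\otimes\cR(\Z)\cong\cJ\otimes\cR(\Z)\cong\cR(\Z).\qedhere
\]
\end{proof}

\section{Circuits and the proof of Theorem A}\label{sec:proof}

\subsection{Generalized shifts become circuits}
Let $\cJ'$ be a second copy of $\cJ$.

\begin{proposition}\label{prop:shift}
The QCA $S_\cB\otimes\id$ of $\Mat(\Z^2)\otimes\widehat\cJ\otimes\widehat{\cJ'}$ is a circuit.
\end{proposition}
\begin{proof}
Put $Q_k=\Theta(J_k)$ and $\cQ=\Theta(\cJ)=\cB\otimes\cJ$. By Proposition~\ref{prop:hotel}, each row is locally isomorphic to $\cC\otimes\cQ\otimes\cJ'$. The shift $S_\cQ$ moves $\cB\otimes\cJ$ up by one row and fixes $\cC$ and $\cJ'$. So $S_\cQ=S_\cB S_\cJ$, and
\begin{equation}\label{eq:factor}
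S_\cB=\big(S_\cQ\,S_{\cJ'}^{-1}\big)\big(S_{\cJ'}\,S_\cJ^{-1}\big).
\end{equation}

Identify $Q_k$ with $J'_k$ through $\Theta$. Let $g_0$ exchange $Q_k^{(j)}$ with $J_k'^{(j)}$ for all $k$ and $j$. Let $g_1$ exchange $J_k'^{(j)}$ with $Q_k^{(j+1)}$ for all $k$ and $j$. Both fix every copy of $\cC$. Then $g_1g_0$ sends $Q_k^{(j)}$ to $Q_k^{(j+1)}$ and $J_k'^{(j)}$ to $J_k'^{(j-1)}$. Thus
\[
g_1g_0=S_\cQ\,S_{\cJ'}^{-1}.
\]

Each of $g_0,g_1$ is a product of commuting exchanges indexed by $(k,j)$. Each exchange is a QCA, since it is conjugate by $\Theta$ to a flip of two spatial tensor factors. Because $\Theta^{-1}$ has finite spread, the exchange indexed by $(k,j)$ fixes every site beyond a fixed distance from $(kL,j)$. By Lemma~\ref{lem:commuting}, $g_0$ and $g_1$ are circuits.

The same argument, with $\cJ'$ and $\cJ$ in place of $\cQ$ and $\cJ'$, treats the second factor of \eqref{eq:factor}.
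\end{proof}

\subsection{Proof of Theorem A}
\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every QCA $\alpha$ of $\Mat(\Z^2)$, the QCA $\alpha\otimes\id$ of $\Mat(\Z^2)\otimes\cR(\Z^2)$ is a circuit.
\item For every invertible state $\psi$ on $\Z^2$ there are pure product states $\omega,\omega'$ and a circuit $C$ such that $\psi\otimes\omega'\otimes\sigma=(\omega\otimes\sigma)\circ C$ for every locally normal state $\sigma$ of $\cR(\Z^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem~\ref{thm:JST}(a) and Proposition~\ref{prop:shift}, $\alpha\otimes\id_\cM$ is a circuit. Here $\cM$ is a finite tensor product of copies of $\Mat(\Z^2)$ and $\widehat\cJ$, so its sites are injective. Tensor with the identity of $\cR(\Z^2)$ and apply the on-site isomorphism \eqref{eq:onsite}, which takes circuits to circuits.

(ii) Take $\alpha$ from Theorem~\ref{thm:JST}(b) and put $C=\alpha\otimes\id$.
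\end{proof}

The gates in Theorem~\ref{thm:main} need not be inner. They can be approximated by unitaries at no cost in depth. For functionals $\nu,\nu'$, write $\|\nu-\nu'\|_X$ for the norm of their difference on the full algebra of $X$, ancillas included.

\begin{corollary}[Thermal qubits]\label{cor:qubits}
Let $\psi,\omega,\omega'$ be as in Theorem~\textup{\ref{thm:main}(ii)}, and let $\sigma$ be the product of the thermal states. There are $D$ and $\ell$, depending only on $\psi$, with the following property. For all $\varepsilon>0$ and $R\ge1$ there is a circuit $U$ of unitary gates, of depth $D$ and block size $\ell$, which acts on only finitely many of the thermal qubits at each site and satisfies
\[
\big\|\psi\otimes\omega'\otimes\sigma-(\omega\otimes\sigma)\circ U\big\|_X\le\varepsilon
\]
for every set $X$ of diameter at most $R$.
\end{corollary}
\begin{proof}
Write $C=C_1\circ\dots\circ C_D$ with layers of block size $\ell$. Put $\nu_0=\nu'_0=\omega\otimes\sigma$ and $\nu_k=\nu_{k-1}\circ C_k$. Put
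\[
R_k=R+2\ell(D-k),\qquad\delta=\frac{\varepsilon}{D\,(R_0+1)^2}.
\]
We choose layers $U_k$ inductively and set $\nu'_k=\nu'_{k-1}\circ U_k$.

Let $\gamma_B$ be a gate of $C_k$. The algebra of $B$ is isomorphic to $R_\infty$. By Theorem~\ref{thm:factors}(c), $\gamma_B$ is a limit of inner automorphisms. The convergence persists after tensoring with the identity, because product functionals span a norm-dense subspace of the predual. So there is a unitary $u_B$ with
\[
\|\nu'_{k-1}\circ\Ad u_B-\nu'_{k-1}\circ\gamma_B\|_{B^{+(R_0+\ell)}}<\delta .
\]
The left side is $*$-strongly continuous in $u_B$. By the Kaplansky density theorem, we may take $u_B$ to act on the type I sites of $B$ and on finitely many thermal qubits. Put $U_k=\prod_B\Ad u_B$.

Let $X$ have diameter at most $R_k$. At most $(R_0+1)^2$ blocks meet $X$, and gates on different blocks commute. Replacing these gates one at a time gives
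\[
\|\nu'_k-\nu_k\|_X\le\frac{\varepsilon}{D}+\|\nu'_{k-1}-\nu_{k-1}\|_{X^{+\ell}}.
\]
The set $X^{+\ell}$ has diameter at most $R_{k-1}$, so by induction the left side is at most $k\varepsilon/D$. Take $U=U_1\circ\dots\circ U_D$. Each site meets $D$ gates, so only finitely many of its qubits are used.
\end{proof}

\subsection{Finite-dimensional sites in any dimension}
With finite-dimensional sites the trace is an invariant product state. The swindle used in \cite{JST} for QCA that fix a pure product state can then be run with the trace instead.

\begin{proposition}\label{prop:finite}
Let $\alpha$ be a QCA of a lattice algebra $\cM$ on $\Z^d$ with finite-dimensional sites. Then $\alpha\otimes\id$ is a circuit of $\cM\otimes\cR(\Z^d)$.
\end{proposition}
\begin{proof}
Take copies of $\cM$ indexed by $j\ge0$. At each site, complete the tensor product of the copies with $j\ge1$ with respect to the trace. This gives a lattice algebra $\cM\otimes\cN$ in which $\cN$ has injective sites.

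Let $f_x$ be the swap of two copies at the site $x$. As in \cite{ANW},
\[
\alpha\otimes\alpha^{-1}=\Big(\prod_x(\alpha\otimes\id)\,f_x\,(\alpha^{-1}\otimes\id)\Big)\Big(\prod_xf_x\Big).
\]
Each bracket is a product of commuting automorphisms of matrix algebras of bounded regions. Apply one such automorphism simultaneously to all pairs of copies $(2i,2i+1)$. The result preserves the trace, so it extends to the completion.

By Lemma~\ref{lem:commuting}, $\alpha\otimes\alpha^{-1}\otimes\alpha\otimes\cdots$ is therefore a circuit of $\cM\otimes\cN$. Using the pairs $(2i+1,2i+2)$ shows that $\id\otimes\alpha\otimes\alpha^{-1}\otimes\cdots$ is a circuit as well. Their product is $\alpha\otimes\id_\cN$. Conclude with \eqref{eq:onsite}.
\end{proof}

In particular, the three-dimensional QCA of \cite{Yang,KLH}, which are not circuits with finite-dimensional ancillas, are circuits over $\cR(\Z^3)$. This argument does not reach Theorem~A, because $B(\ell^2)$ has no tracial state.

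\section{Physical discussion and a conjecture}\label{sec:discussion}

The proofs above do not depend on this section.

\begin{remark}[Invariants of mixed states]
Consider a quantity defined on locally normal states of lattice algebras. Suppose it is unchanged by circuits and by stacking with arbitrary product states. By Theorem~\ref{thm:main}(ii), it takes the same value on every two-dimensional invertible state. So the chiral central charge has no extension to mixed states with both properties. Any extension of a formula such as the modular commutator \cite{KSKA} must restrict the ancillas or the gates.
\end{remark}

\begin{remark}[Anomalies and factorization]
A gravitational anomaly is expected to forbid a local tensor factorization of the Hilbert space \cite{HOW}. The extended split property of \cite{JST} makes this precise, and it fails for the $E_8$ net even after type I stabilization. On the other hand, the discretization of every holomorphic conformal net is invertible \cite[Theorem~E]{JST}. By Theorem~\ref{thm:absorption}, all these nets factorize locally into type $\mathrm{III}_1$ factors after tensoring with $\cR(\Z)$.

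Heuristically, the permutation index is lost because truncated permutations can be changed by outer automorphisms of a single ancilla. Such automorphisms can carry anomalies of their own \cite{Connes-periodic}.
\end{remark}

\begin{remark}[Where the dimension enters]
Lemma~\ref{lem:truncation} has an analogue for invertible algebras in every dimension. On the line, the cut is a point, so $\Phi\circ t_v$ and $\Phi$ differ only in a bounded region. In higher dimensions the cut is a hyperplane, and the ancilla that we attach extends along it. The state $\varphi$ is correlated in those directions, so this ancilla need not be a tensor product over sites. We do not know how to choose $\varphi$ to avoid this.
\end{remark}

\begin{conjecture}
For every $d$ and every QCA $\alpha$ of $\Mat(\Z^d)$, the QCA $\alpha\otimes\id$ of $\Mat(\Z^d)\otimes\cR(\Z^d)$ is a circuit.
\end{conjecture}

Theorem~\ref{thm:main} is the case $d=2$. Proposition~\ref{prop:finite} gives the statement in every dimension for QCA that come from finite-dimensional sites.

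\end{document}
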